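# Rigorous bounds on the many-body localization length in disordered long-range Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a disordered magnet with long-range couplings remembers its initial state is usually decided by counting resonances and simulating small systems. We give rigorous results for the Kac-normalized Ising chain with couplings decaying as $r^{-\alpha}$ and random transverse fields, which Hauke and Heyl predicted to be nonergodic for all $\alpha\le1$. For $\alpha=0$ we prove this prediction at every disorder strength $W$, uniformly in the number of spins $N$. At strong disorder more is true. Every eigenstate, and every initial spin configuration at all times, is exponentially confined to a ball in Hilbert space with radius of order $NJ/W$, and the mean distance saturates at $(\pi/4)NJ/W$ to leading order. For every $\alpha$, an exact sum rule turns Fermi's golden rule into an upper bound valid at all times. For $\alpha<1/2$ we derive the leading strong-disorder dynamics in closed form and show that the distance becomes extensive at times of order $N$. Localization at infinite time for $\alpha>0$ is not settled here.

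## I. Introduction

An ergodic quantum system loses all local information about the way it was prepared. Many-body localization is the best-studied way for an interacting system to avoid this fate. Proofs of it are scarce, because they must control resonances among exponentially many configurations for infinitely long times. Existing results cover short-range chains under spectral assumptions or with special disorder [1,2], the low-energy states of models built from classical codes [3], and models with exponentially decaying couplings to a central bath [4].

Hauke and Heyl [5] proposed to measure localization by the Hamming distance that a spin configuration travels in Hilbert space. They applied this many-body localization length to Ising chains with power-law couplings and random transverse fields. From a renormalization-group scheme, exact diagonalization and a forward-scattering estimate, they concluded that these chains are nonergodic for $0\le\alpha\le1$ at any disorder strength. None of these methods controls the combined limit of long times and large systems.

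In this article we obtain bounds that hold uniformly in the system size. For $\alpha=0$ we prove nonergodicity at every disorder strength. At strong disorder we strengthen it from an infinite-temperature average to exponential localization of each individual state, with a radius of optimal order. For $\alpha>0$ we bound the lifetime of the memory from below, and for $\alpha<1/2$ we determine how the memory first decays. To our knowledge these are the first proofs of such statements for this model.

Section II defines the model and reviews earlier work. Section III recalls the localization length. Section IV states the results and derives them from conserved operators, a sum rule and the statistics of resonant pairs. Section V concludes. Three appendices contain the longer estimates.

## II. Ising chains with power-law couplings

We write $X_l,Y_l,Z_l$ for the Pauli matrices and study, for $N\ge2$,

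$$
H=\sum_{l=1}^N h_lZ_l+\sum_{l<m}J_{lm}X_lX_m,\qquad J_{lm}=\frac{J}{\mathcal N\,|l-m|^{\alpha}}. \tag{1}
$$

Here $J>0$, and $\mathcal N=(N-1)^{-1}\sum_{l\ne m}|l-m|^{-\alpha}$ is the Kac factor. The fields are independent and uniform on $[-W,W]$. We set

$$
\gamma=J/W .
$$

The prediction of Ref. [5] extends a cavity calculation for the fully connected model by Ioffe and Mézard [6]. It was later contested by Maksymov and Burin [7]. Their count of four-spin resonances, supported by numerics, gives a critical disorder that grows as $N^{1/3}\ln N$ for $0<\alpha\le1$ in the normalization (1). They also noticed that the four-spin amplitude cancels at $\alpha=0$, a case they left aside.

Related fully connected models with conserved magnetization are of Richardson–Gaudin type. Their nonergodic behavior has been studied numerically [8,9], and Gaudin charges have been combined with Mazur's inequality [10] in the central spin problem [11]. The Hamiltonian (1) does not conserve the magnetization. We show below that at $\alpha=0$ it nevertheless belongs to the non-skew-symmetric Gaudin family of Refs. [12,13]. That family is known. Our contribution at $\alpha=0$ is the set of localization estimates derived from it.

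## III. Distances in Hilbert space

Let $d(s,s')$ be the number of spins in which two $Z$ configurations differ. Following Ref. [5], define

$$
\mathcal D_s(t)=\sum_{s'}d(s,s')\,|\langle s'|e^{-iHt}|s\rangle|^2 .
$$

We use the normalized trace $\operatorname{tr}$, the norm $\|A\|_2^2=\operatorname{tr}A^\dagger A$, the operator norm $\|A\|$, and the disorder average $\mathbb E$. Averaging over $s$ and over the disorder gives the identity of Ref. [5] in the form

$$
\mathcal D(t)=\mathbb E\sum_lP_l(t),\qquad P_l(t)=\frac{1-\operatorname{tr}[Z_l(t)Z_l]}{2}=\frac14\|Z_l(t)-Z_l\|_2^2 . \tag{2}
$$

Thus $P_l$ is the probability that spin $l$ has flipped.

Let $\mathcal D_\infty$ be the long-time average of $\mathcal D(t)$ at fixed $N$. Time averaging is the orthogonal projection $\Pi$ onto the operators that commute with $H$. Hence

$$
\mathcal D_\infty=\frac12\,\mathbb E\sum_l\big(1-\|\Pi Z_l\|_2^2\big)=\frac12\,\mathbb E\sum_l\ \min_{[A,H]=0}\|Z_l-A\|_2^2 . \tag{3}
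$$

The system is nonergodic in the sense of Ref. [5] if $\mathcal D_\infty/N$ stays below $1/2$ by a fixed amount as $N\to\infty$.

## IV. Localization and loss of memory in the long-range Ising model

### A. Results for the localization length

**Theorem 1.** *Let $\alpha=0$.*

*(a) For all $N$ and all $W>0$,*

$$
\frac{\mathcal D_\infty}{N}\le\frac12-\frac{1}{2(1+8\gamma)^2}. \tag{4}
$$

*(b) There are an absolute constant $C$ and a function $\ell$ of the fields, with $\mathbb E\,\ell\le C\gamma N$, such that the following holds almost surely. For every configuration $s$ and every time $t$,*

$$
\sum_{s'}e^{d(s,s')}\,|\langle s'|e^{-iHt}|s\rangle|^2\le e^{\ell}. \tag{5}
$$

*Moreover, every normalized eigenstate $\psi$ has a center $s$ with $\sum_{s'}e^{d(s,s')}|\langle s'|\psi\rangle|^2\le e^\ell$.*

*(c) As $\gamma\to0$, uniformly in $N$,*

$$
\mathcal D_\infty=\frac\pi4\,\gamma\,(N-1)\,[1+o(1)]. \tag{6}
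$$

Part (a) proves the prediction of Ref. [5] for the fully connected model. Part (b) covers the whole spectrum with no exceptional states. It implies $\mathcal D_s(t)\le\ell$, and the probability of finding the system beyond distance $\ell+x$ is at most $e^{-x}$. Part (c) shows that the radius $\gamma N$ is optimal up to a constant.

**Theorem 2.** *For all $\alpha$, $N$, $W$ and $t$, and in fact for arbitrary real couplings $J_{lm}=J_{ml}$,*

$$
\mathcal D(t)\le\frac{\pi|t|}{2W}\sum_{l\ne m}J_{lm}^2 . \tag{7}
$$

The right-hand side is the golden-rule estimate, here with no correction term. Evaluating the sum shows that $\mathcal D(t)/N\to0$ whenever $t\ll t_*$, where:

| Range | Order of $t_*J^2/W$ |
|---|---|
| $0\le\alpha<1/2$ | $N$ |
| $\alpha=1/2$ | $N/\ln N$ |
| $1/2<\alpha<1$ | $N^{2-2\alpha}$ |
| $\alpha=1$ | $\ln^2N$ |

The elementary bound $\mathcal D(t)\le t^2\sum_{l\neq m}J_{lm}^2$ gives only the square roots of these functions of $N$.

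For $\alpha<1/2$, both the time scale $N$ and the constant in Eq. (7) are sharp. Put $K_{lm}=NJ_{lm}/J$, so that $\sum_{l\ne m}K_{lm}=N(N-1)$, and let $\mathsf J_0$ be the Bessel function.

**Theorem 3.** *Fix $0\le\alpha<1/2$ and $\tau>0$. As $\gamma\to0$, uniformly in $N$,*

$$
\frac{\mathcal D(N\tau/J)}{\gamma N}=F_N(\tau)+o(1),\qquad F_N(\tau)=\frac{\pi}{4N^2}\sum_{l\ne m}K_{lm}\int_0^{2K_{lm}\tau}\mathsf J_0(x)\,dx . \tag{8}
$$

*In the same limit,*

$$
\mathcal D_\infty\ge\frac\pi4\,\gamma\,(N-1)\,[1-o(1)]. \tag{9}
$$

At small $\tau$, Eq. (8) saturates the bound (7). At large $\tau$, it approaches a plateau that is independent of $\alpha$ and equals the permanent value (6).

### B. Conserved operators of the fully connected model

At $\alpha=0$ all couplings equal $g=J/N$. Almost surely the $|h_l|$ are distinct, and we define $Q_l=Z_l+R_l$ with

$$
R_l=g\sum_{m\ne l}\frac{h_lX_lX_m+h_m(Y_lY_m+Z_lZ_m)}{h_l^2-h_m^2}. \tag{10}
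$$

The operators $h_lQ_l$ are a limiting case of the charges of Ref. [13], with inhomogeneities $h_l^{-2}$ and the $x$ and $z$ axes exchanged. Their sum is $H$.

Conservation can be checked directly. Write $H=H_0+H_1$ with $H_0=\sum_k h_kZ_k$. The interaction $H_1$ is a function of $\sum_kX_k$, so it commutes with $X_lX_m$ and with $Y_lY_m+Z_lZ_m$. Thus $[H_1,R_l]=0$. Next,

$$
[H_0,\,h_lX_lX_m+h_mY_lY_m]=2i(h_l^2-h_m^2)\,Y_lX_m .
$$

It follows that $[H_0,R_l]=2ig\sum_{m\ne l}Y_lX_m=-[H_1,Z_l]$, and therefore $[H,Q_l]=0$.

*Proof of Theorem 1(a).* Set $\Delta_{lm}=|h_l|-|h_m|$. Pauli strings are orthonormal, so

$$
\|R_l\|_2^2=g^2\sum_{m\ne l}\frac{h_l^2+2h_m^2}{(h_l^2-h_m^2)^2}\le\sum_{m\ne l}\frac{2g^2}{\Delta_{lm}^2}.
$$

Let $G$ be the event that $|\Delta_{lm}|>\Lambda g$ for all $m\neq l$. Each $|h_m|$ has density $1/W$. For any value of $h_l$ we thus have

$$
\mathbb P(G^c)\le2\Lambda\gamma,\qquad \mathbb E\big[\|R_l\|_2^2;G\big]\le4\gamma/\Lambda . \tag{11}
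$$

Projecting $Z_l$ onto $Q_l$ gives Mazur's bound $\|\Pi Z_l\|_2^2\ge(1+\|R_l\|_2^2)^{-1}$. With $\Lambda=(1+4\gamma)^{-1}$, the Cauchy–Schwarz inequality yields

$$
\mathbb E\|\Pi Z_l\|_2^2\ge\frac{\mathbb P(G)^2}{\mathbb E[1+\|R_l\|_2^2;G]}\ge\frac{(1+2\gamma)^2}{(1+4\gamma)^4}\ge\frac1{(1+8\gamma)^2}.
$$

Equation (3) completes the proof. ∎

Parts (b) and (c) are proved in Appendices A and C.

### C. A sum rule for a single spin

For general couplings, single out spin $l$ and write

$$
H=H'+hZ_l+X_lB,\qquad h=h_l,\qquad B=\sum_{m\ne l}J_{lm}X_m,
$$

where $H'$ acts on the other spins. Define

$$
V_l=e^{i(H'+hZ_l)t}e^{-iHt},\qquad u_l=\|V_l-1\|_2^2=2-2\operatorname{Re}\operatorname{tr}V_l .
$$

Since $Z_l(t)=V_l^\dagger Z_lV_l$, we have $P_l=\frac14\|[Z_l,V_l-1]\|_2^2\le u_l$. Theorem 2 therefore follows from the identity

$$
\int_{-\infty}^\infty u_l\,dh=\pi|t|\operatorname{tr}B^2 , \tag{12}
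$$

because $h$ has density at most $1/(2W)$ and $\operatorname{tr}B^2=\sum_m J_{lm}^2$. Equation (12) holds for any Hermitian $H'$ and $B$. It is an operator-valued analog of the nonlinear Plancherel identity for the Zakharov–Shabat problem [14].

*Proof of Eq. (12).* Take $t>0$; negative times follow from $H\to-H$. Let

$$
a(t)=e^{iH't}\langle\uparrow|e^{-i(H-h)t}|\uparrow\rangle,
$$

an operator on the other spins, and put $f(h)=\operatorname{tr}a(t)$. The field enters $H-h$ only through $-2h|{\downarrow}\rangle\langle{\downarrow}|$. Hence $f$ is entire, and $\|a\|\le1$ for $\operatorname{Im}h\ge0$.

The function $\operatorname{Re}(1-f)$ is thus bounded, nonnegative and harmonic in the upper half plane. Poisson's formula and monotone convergence give

$$
\int\operatorname{Re}[1-f(h)]\,dh=\pi\lim_{y\to\infty}y\operatorname{Re}[1-f(iy)].
$$

At $h=iy$, eliminating the spin-down component from the Schrödinger equation gives

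$$
a(t)=1-\int_0^tds\int_0^sds'\,e^{-2y(s-s')}B(s)B(s')\,a(s'),
$$

with $B(s)=e^{iH's}Be^{-iH's}$. This implies $a=1+O(1/y)$, and then $2y[1-a(t)]\to\int_0^tB(s)^2ds$. The integral of $\operatorname{Re}(1-f)$ is therefore $\frac\pi2t\operatorname{tr}B^2$.

The spin-down block of $V_l$ gives the same value after $h\to-h$. The sum of the two contributions is Eq. (12). ∎

### D. Statistics of resonant pairs

We now prove Theorem 3. Let $\gamma\le1$ and choose units with $J=N$. Then $J_{lm}=K_{lm}$, $W=N/\gamma$ and $t=\tau$. From $N^{1-\alpha}\le\mathcal N\le4N^{1-\alpha}$ we get

$$
\tfrac14\le K_{lm}\le(N/|l-m|)^\alpha .
$$

Fix $p\in(1,2)$ with $2p\alpha<1$. Then

$$
\sum_{m\ne l}K_{lm}^q\le CN\qquad(0\le q\le2p). \tag{13}
$$

Here and in Appendix B, $C$ depends only on $\alpha$ and $p$.

The main step is to show that a resonant pair does not feel the other $N-2$ spins. Let $\sigma^\pm=(X\pm iY)/\sqrt2$ and $H^{lm}=H-K_{lm}X_lX_m$.

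**Lemma 4.** *For $l\ne m$ there is $\varepsilon_{lm}\ge0$, a function of the fields other than $h_m$, such that $\mathbb E\,\varepsilon_{lm}^p\le C\gamma$ and, for all $t$,*

$$
\big\|e^{iH^{lm}t}\sigma_l^+e^{-iH^{lm}t}-e^{2ih_lt}\sigma_l^+\big\|_2\le(2+|t|)\,\varepsilon_{lm}. \tag{14}
$$

The proof is in Appendix B. Because $\varepsilon_{lm}$ does not depend on $h_m$, we may condition on a resonance between $l$ and $m$.

*Step 1: comparison with an isolated pair.* Fix a cutoff $K_*$ and a pair with $K=K_{lm}\le K_*$. Let $U=e^{-iH\tau}$, and let $U_2$ be the evolution of the isolated pair under $h_lZ_l+h_mZ_m+KX_lX_m$. Let $u'$ denote the quantity $u_m$ for the chain with spin $l$ deleted. It does not depend on $h_l$, and $\mathbb E u'\le C\tau\gamma$ by Eqs. (12) and (13). Put $\varepsilon=\varepsilon_{lm}+\varepsilon_{ml}+\sqrt{u'}$. Implied constants below may depend on $\tau$ and $K_*$.

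The operators $\sigma^\pm_l,\sigma^\pm_m$ generate all operators on the pair. By Lemma 4, each Pauli string $A$ on the pair therefore evolves under $H^{lm}$ as under the two fields alone, up to $O(\varepsilon)$ in $\|\cdot\|_2$. We restore the bond in the interaction picture, where its generator $KX_lX_m(s)$ is known to the same accuracy. Duhamel's formula gives

$$
\|U^\dagger AU-U_2^\dagger AU_2\|_2=O(\varepsilon).
$$

So $UU_2^\dagger$ commutes with all sixteen strings up to $O(\varepsilon)$. Averaging over conjugation by them gives $U=U_2\otimes U'+O(\varepsilon)$, with a contraction $U'$ on the other spins. By the definition of $u'$, the first factor of $V_l$ is also a product over the pair and the rest, up to $\sqrt{u'}$. Consequently,

$$
P_l=P^{(2)}+O(\varepsilon),\qquad u_l\ge2-2|\operatorname{tr}V^{(2)}|-O(\varepsilon), \tag{15}
$$

where $P^{(2)}$ and $V^{(2)}$ are $P_l$ and $V_l$ for the isolated pair.

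The pair splits into two-level systems with coupling $K$ and detunings $\Delta=|h_l|-|h_m|$ and $\Delta'=|h_l|+|h_m|$. With $\Omega=\sqrt{\Delta^2+K^2}$, set

$$
r(\Delta)=\frac{K^2}{\Omega^2}\sin^2\Omega\tau,\qquad w(\Delta)=\cos\Delta\tau\cos\Omega\tau+\frac\Delta\Omega\sin\Delta\tau\sin\Omega\tau .
$$

Then $P^{(2)}=\frac12[r(\Delta)+r(\Delta')]$ and $\operatorname{tr}V^{(2)}=\frac12[w(\Delta)+w(\Delta')]$. Section IV C, applied to one spin with $B=K$, gives

$$
r\le2(1-w),\qquad \int(1-w)\,d\Delta=\frac\pi2\tau K^2 .
$$

*Step 2: averaging over resonances.* Fix $\Lambda$, and let $E_{lm}$ be the event $|\Delta|\le\Lambda$. As $\gamma\to0$, its probability is $(2\Lambda\gamma/N)[1+o(1)]$. Given $E_{lm}$, the detuning $\Delta$ becomes uniform on $[-\Lambda,\Lambda]$, while $r(\Delta')\to0$ and $w(\Delta')\to1$ in probability.

Each of the three terms of $\varepsilon$ is independent of $h_l$ or of $h_m$. Integrating over that field alone bounds the probability of $E_{lm}$ by $2\Lambda\gamma/N$. Hence $\varepsilon\to0$ in probability given $E_{lm}$, uniformly in $l$, $m$ and $N$.

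Let $\sum'$ run over the $m\neq l$ with $K_{lm}\le K_*$, and let $\nu$ count those for which $E_{lm}$ occurs. Multiple resonances are negligible, since $\mathbb E[\nu(\nu-1)]\le(2\Lambda\gamma)^2$. As $P_l$ and $u_l$ are bounded, Eq. (15) gives

$$
\mathbb E[P_l;\nu\ge1]=\frac\gamma N{\sum_m}'\int_{-\Lambda}^\Lambda\frac r2\,d\Delta+o(\gamma), \tag{16}
$$

$$
\mathbb E[u_l;\nu\ge1]\ge\frac\gamma N{\sum_m}'\int_{-\Lambda}^\Lambda(1-w)\,d\Delta-o(\gamma). \tag{17}
$$

*Step 3: the pairs exhaust the sum rule.* Equation (12) says that $\mathbb E u_l\le\frac\gamma N\sum_m\int(1-w)\,d\Delta$. Subtracting Eq. (17) gives

$$
\mathbb E[P_l;\nu=0]\le\mathbb E[u_l;\nu=0]\le\gamma\delta+o(\gamma),
$$

where

$$
\delta=\frac1N\Big[\sum_m\int_{\mathbb R}(1-w)\,d\Delta-{\sum_m}'\int_{-\Lambda}^\Lambda(1-w)\,d\Delta\Big].
$$

Since $r/2\le1-w$, removing both cutoffs in Eq. (16) also costs at most $\gamma\delta$.

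By Eq. (13), the terms with $K>K_*$ contribute at most $C\tau K_*^{2-2p}$ to $\delta$. The other terms vanish as $\Lambda\to\infty$, uniformly for $K\in[0,K_*]$ by Dini's theorem. We let $\gamma\to0$, then $\Lambda\to\infty$, then $K_*\to\infty$. Equation (8) follows from

$$
\int\frac r2\,d\Delta=\frac{\pi K}4\int_0^{2K\tau}\mathsf J_0(x)\,dx,
$$

which is the time integral of the standard formula $\int\Omega^{-1}\sin(2\Omega\tau)\,d\Delta=\pi\mathsf J_0(2K\tau)$.

*Step 4: infinite times.* Write $P_l(t)=\frac12\int(1-\cos\omega t)\,\mu(d\omega)$ with a probability measure $\mu$. The average of $1-\cos\omega x\tau$ with weight $e^{-x}$ is $\omega^2\tau^2/(1+\omega^2\tau^2)$. This is at most 1 and vanishes at $\omega=0$. Therefore

$$
\mathcal D_\infty\ge\int_0^\infty e^{-x}\,\mathcal D(x\tau)\,dx .
$$

We insert Eq. (8), using Theorem 2 for dominated convergence, and obtain

$$
\frac{\mathcal D_\infty}{\gamma N}\ge\frac{\pi}{4N^2}\sum_{l\ne m}K_{lm}\frac{2K_{lm}\tau}{\sqrt{1+4K_{lm}^2\tau^2}}-o(1).
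$$

Because $K_{lm}\ge1/4$, the limit $\tau\to\infty$ is uniform in $N$ and gives Eq. (9). ∎

## V. Conclusions

The fully connected Ising model in a random transverse field is nonergodic at every disorder strength. At strong disorder all of its states are exponentially localized in Hilbert space, with a radius of order $NJ/W$. For every $\alpha\le1$, the memory survives for a time that diverges with $N$. For $\alpha<1/2$ and strong disorder, its first extensive loss occurs at $t\sim N/J$ and follows Eq. (8), which contains no free parameter and can be tested by magnetization measurements.

These results neither prove nor refute infinite-time localization for $0<\alpha\le1$. The conservation of $Q_l$ relies on all couplings being equal, and Ref. [7] argues that the memory is eventually lost otherwise. Theorem 3 shows why a plateau cannot decide this question. For $\alpha<1/2$, the leading-order plateau has exactly the height found in the model that is provably localized.

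## Appendix A: Localization of all states

We prove Theorem 1(b). For $\gamma>1$ take $\ell=N$, so assume $\gamma\le1$. Conjugation by $X_l$ reverses $h_l$ and preserves Hamming distances, so we may take all fields uniform on $[0,W]$. Constants in this appendix are absolute.

**1. A bound in operator norm.** Put $a=g/\sqrt\gamma$, so that $Na/W=\sqrt\gamma$. Call a site $l$ good if no other field lies within $g$ of $h_l$ and at most one lies within $2a$. A site is bad with probability at most $2\gamma+8\gamma$. Let $\mathcal G$ be the set of good sites. We claim that

$$
\rho=\Big\|\sum_{l\in\mathcal G}R_l^2\Big\|\quad\text{satisfies}\quad\mathbb E\rho\le C\gamma N. \tag{A1}
$$

Partial fractions give $R_l=\sum_{\mu=x,y,z}\sigma_l^\mu\Phi_l^\mu$, where

$$
\Phi_l^\mu=\frac g2\sum_{m\ne l}\Big(\frac1{h_l-h_m}\pm\frac1{h_l+h_m}\Big)\sigma_m^\mu ,
$$

with the upper sign for $\mu=x$. We have $\|R_l\psi\|^2\le3\sum_\mu\|\Phi^\mu_l\psi\|^2$. For fixed $\mu$, all $\Phi_l^\mu$ are diagonal in the same basis. Hence

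$$
\rho\le5g^2\Big[\max_{\xi\in\{\pm1\}^N}\sum_{l\in\mathcal G}S_l(\xi)^2+\sum_{l\in\mathcal G}I_l^2\Big],
$$

where

$$
S_l(\xi)=\sum_{m\ne l}\frac{\xi_m}{h_l-h_m},\qquad I_l=\sum_{m\ne l}\frac1{h_l+h_m}.
$$

For good $l$ we have $h_l+h_m\ge g$. Separating the diagonal and off-diagonal terms of $I_l^2$ gives

$$
g^2\,\mathbb E[I_l^2;l\in\mathcal G]\le\gamma+\gamma^2\,\mathbb E\ln^2(1+W/h_l)\le C\gamma .
$$

To bound $S_l$, divide the line into cells of width $a$, with occupation numbers $n_j$. Then $\mathbb E\sum_jn_j^2\le N+N^2a/W\le2N$. Each cell contains at most two good sites. We split $S_l$ into a near and a far part.

The near part comes from the cell of $h_l$ and its two neighbors. For good $l$ it has at most one term, whose denominator exceeds $g$. Its square is at most $\sum_m(h_l-h_m)^{-2}\mathbf 1(|h_l-h_m|>g)$. After multiplication by $g^2$, this has mean at most $2\gamma$.

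In the far part, $h_l$ and $h_m$ lie in cells with $|j-j'|\ge2$, and

$$
\Big|\frac1{h_l-h_m}-\frac1{a(j-j')}\Big|\le\frac2{a(j-j')^2}.
$$

The sum of the $\xi_m$ in cell $j'$ has modulus at most $n_{j'}$. By Hilbert's inequality [15], convolution with $1/j$ ($j\neq0$) has norm $\pi$ on square-summable sequences. The error kernel and the omitted terms $j-j'=\pm1$ are summable, so they also give bounded convolutions.

The squared far parts, summed over good sites, are therefore at most $Ca^{-2}\sum_jn_j^2$ for every $\xi$. Since $g^2/a^2=\gamma$, Eq. (A1) follows.

**2. Exponential confinement.** This step is a Combes–Thomas argument [16] applied to a conserved operator. Fix $s$ and define

$$
\hat d=\frac14\sum_{l\in\mathcal G}(Z_l-s_l)^2,\qquad M=\frac14\sum_{l\in\mathcal G}(Q_l-s_l)^2,\qquad T=M-\hat d .
$$

The operator $\hat d$ counts flipped good spins, and $M$ commutes with $H$. For a unit vector $\varphi$, the Cauchy–Schwarz inequality gives

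$$
|\langle\varphi,T\varphi\rangle|\le\sqrt\rho\,\|\hat d^{1/2}\varphi\|+\rho/4 .
$$

Write $T=\sum_{|k|\le4}T_k$, where $T_k$ changes $\hat d$ by $k$. Each $T_k$ is a Fourier coefficient of $e^{i\theta\hat d}Te^{-i\theta\hat d}$, so it obeys the same bound. Since $e^{\kappa\hat d}Te^{-\kappa\hat d}=\sum_ke^{\kappa k}T_k$, there is a constant $C_0$ such that

$$
|\langle\varphi,e^{\kappa\hat d}Te^{-\kappa\hat d}\varphi\rangle|\le\tfrac12\langle\varphi,\hat d\varphi\rangle+C_0\rho\qquad(|\kappa|\le2). \tag{A2}
$$

Differentiate the norms of $e^{\theta\hat d/2}e^{-\theta M}\varphi$ and $e^{-2\theta\hat d}e^{\theta M}\varphi$ for $0\le\theta\le1$. By Eq. (A2), both logarithmic derivatives are at most $C_0\rho$. Integrating, and taking the adjoint in the second case, gives

$$
\|e^{\hat d/2}e^{-M}\|\le e^{C_0\rho},\qquad\|e^Me^{-2\hat d}\|\le e^{C_0\rho}.
$$

As $\hat d|s\rangle=0$ and $M$ is conserved,

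$$
e^{\hat d/2}e^{-iHt}|s\rangle=(e^{\hat d/2}e^{-M})\,e^{-iHt}\,(e^Me^{-2\hat d})|s\rangle .
$$

This vector has norm at most $e^{2C_0\rho}$. The bad sites add at most $N-|\mathcal G|$ to the distance. Equation (5) thus holds with

$$
\ell=(4C_0+1)\rho+N-|\mathcal G| ,
$$

and $\mathbb E\,\ell\le C\gamma N$ by Eq. (A1).

**3. Eigenstates.** The discriminant of the characteristic polynomial of $H$ is a polynomial in the fields. It is nonzero for $h_l=3^l\lambda$ with large $\lambda$, so the spectrum is almost surely simple. Every eigenstate then satisfies $Q_l\psi=q_l\psi$.

Choose $s_l\in\{\pm1\}$ closest to $q_l$. Then $|q_l-s_l|\le\|(Z_l-q_l)\psi\|=\|R_l\psi\|$, so $\psi$ is an eigenvector of $M$ with eigenvalue at most $\rho/4$. Hence $\|e^{\hat d/2}\psi\|\le e^{C_0\rho+\rho/4}$, which gives the stated bound. ∎

## Appendix B: Dressed spin operators

We prove Lemma 4 by constructing an approximate eigenoperator. The iteration resembles the construction of domains by interior-boundary conditions [17]. Taking fractional moments of small denominators follows Ref. [18].

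**1. Construction.** Delete spin $m$, and let $L$ be the commutator with the remaining Hamiltonian. Products of $1,Z,\sigma^\pm$ form an orthonormal basis of strings. We call a site occupied if it carries a symbol other than $1$. Then $L=L_0+L_++L_-$, with the following parts.

- $L_0$ comes from the fields. It multiplies a string by its frequency, the sum of $\pm2h_k$ over the sites carrying $\sigma^\pm$.
- $L_+$ comes from bonds with one occupied end. It changes the symbol there from $Z$ to $\sigma^\pm$ or back, and puts $\sigma^\pm$ on the empty end.
- $L_-$ comes from bonds with two occupied ends. It changes the symbol on one end in the same way and empties the other end, which must carry $\sigma^\pm$.

Every such elementary move along a bond $kk'$ has coefficient $\pm K_{kk'}$. For $L_-$, this follows from

$$
[XX',ee']=\tfrac12\big([X,e]\{X',e'\}+\{X,e\}[X',e']\big),
$$

together with $\{X,\sigma^\pm\}=\sqrt2$ and $\{X,Z\}=0$.

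Set $\eta_n=2^n$ and

$$
f_0=\sigma_l^+,\qquad f_n=-(L_0-2h_l-i\eta_n)^{-1}L_+f_{n-1},\qquad f=\sum_{n\ge0}f_n .
$$

The sum is finite. With $B'=\sum_{k\ne l,m}K_{mk}X_k$, which commutes with $f_0$, we find

$$
[H^{lm},f]-2h_lf=\sum_{n\ge1}\big(i\eta_nf_n+L_-f_n+X_m[B',f_n]\big).
$$

Define

$$
\varepsilon_{lm}=\sum_{n\ge1}\big(\eta_n\|f_n\|_2+\|L_-f_n\|_2+\|[B',f_n]\|_2\big).
$$

This quantity does not involve $h_m$. It bounds both $\|f-f_0\|_2$ and $\|[H^{lm},f]-2h_lf\|_2$, which implies Eq. (14). It remains to estimate its $p$th moment.

**2. Expansion into histories.** A term of $f_n$ is specified by distinct sites $k_0=l,k_1,\dots,k_n$ and by a *type*. The type records, for each step $j$, the index $b(j)<j$ of the site from which $k_j$ was created, and the new symbols. The coefficient of the term is

$$
\pm\prod_{j=1}^n\frac{K_{k_{b(j)}k_j}}{\omega_j-i\eta_j},
$$

where

$$
\omega_0=0,\qquad\omega_j=\omega_{j-1}\pm2h_{k_{b(j)}}\pm2h_{k_j}. \tag{B1}
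$$

Terms of $L_-f_n$ and $[B',f_n]$ contain one more coupling. It joins two sites of the history, or one site $k_j$ with $j\ge1$ to $m$. We include this last move in the type. In all cases there are at most $C^nn!$ types.

We use three facts for a fixed type.

(i) The $p$th power of the product of couplings, summed over $k_1,\dots,k_n$, is at most $(CN)^n$. To see this, sum from $k_n$ downwards. Each site has at most two couplings to earlier or fixed sites, so Cauchy–Schwarz and Eq. (13) apply.

(ii) Given the earlier fields, $\omega_j$ has density at most $1/(4W)=\gamma/(4N)$. Also, $\int|\omega-i\eta|^{-q}d\omega=C_q\eta^{1-q}$ for $q>1$.

(iii) If each string receives at most $n!$ coefficients $c$, then the resulting operator obeys $\|\cdot\|_2^p\le n!\sum|c|^p$. This uses $p<2$.

These facts apply directly to $f_n$, to $[B',f_n]$, and to the terms of $L_-f_n$ that empty $k_0$. For each type they give

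$$
\mathbb E\|\cdot\|_2^p\le n!\,(C\gamma)^n\prod_{j=1}^n\eta_j^{1-p}. \tag{B2}
$$

**3. Emptying a site $k_i$ with $i\ge1$.** Now all choices of $k=k_i$ give the same string, so we sum over them before using (iii). With the other sites fixed, the coefficient is $\pm\sum_ky_k\,\phi(h_k)$. Here $y_k$ is the product of couplings and $\phi$ is the product of the inverse denominators.

Given the other fields of the history, the summands are independent. The von Bahr–Esseen inequality [19] states that $\mathbb E|\sum x_k|^p\le2\sum\mathbb E|x_k|^p$ for independent centered real variables and $1\le p\le2$. Let $\bar\phi$ be the average of $\phi$ over $h_k$. Applying the inequality to real and imaginary parts, and Hölder's inequality to $\sum_k y_k$, gives

$$
\mathbb E\Big|\sum_ky_k\phi(h_k)\Big|^p\le C\Big(\sum_ky_k^p\Big)\Big(\mathbb E|\phi|^p+N^{p-1}\,\mathbb E|\bar\phi|^p\Big). \tag{B3}
$$

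The first term again leads to Eq. (B2). For the second we claim that

$$
\mathbb E|\bar\phi|^p\le C^n(\gamma/N)^{n+p-1}\prod_{j<n}\eta_j^{-(p-1)/3}. \tag{B4}
$$

*Case $i<n$.* The site $k_i$ carries $\sigma^\pm$ after step $i$ and after step $n$. Thus both $\omega_i$ and $\omega_n$ contain $\pm2h_k$. By Cauchy–Schwarz, the weight

$$
v=|\omega_i-i\eta_i|^{-2/3}\,|\omega_n-i\eta_n|^{-2/3}
$$

has average $\bar v\le C\gamma/N$ over $h_k$. Hölder's inequality gives $|\bar\phi|^p\le\bar v^{\,p-1}\,\overline{v^{1-p}|\phi|^p}$. In the last average, every denominator has an exponent of at least $(p+2)/3>1$. Fact (ii) then proves Eq. (B4).

*Case $i=n$.* Only $\omega_n=z\pm2h_k$ depends on $h_k$. The average of its inverse denominator has modulus at most

$$
\frac1{4W}\Big(\pi+\Big|\ln\Big|\frac{z+2W}{z-2W}\Big|\Big|\Big).
$$

By induction from Eq. (B1), each $h_{k_j}$ equals $\pm h_l$ plus a linear combination of $\omega_1,\dots,\omega_j$. Hence $z$ equals $\pm2h_l$ plus a linear combination of $\omega_1,\dots,\omega_{n-1}$.

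We use $h_l,\omega_1,\dots,\omega_{n-1}$ as integration variables. Their joint density is at most $(2W)^{-1}(4W)^{1-n}$ for $|h_l|\le W$ and vanishes otherwise. The function $\ln|(x+1)/(x-1)|$ belongs to $L^p(\mathbb R)$. Averaging over $h_l$ first therefore bounds the $p$th power of the bracket by a constant. The remaining integrals give Eq. (B4).

**4. Summation.** By Eqs. (B2)–(B4) and fact (i), every type has $p$th moment at most $n!\,(C\gamma)^n\prod_{j<n}\eta_j^{-(p-1)/3}$. Minkowski's inequality now gives

$$
(\mathbb E\,\varepsilon_{lm}^p)^{1/p}\le\sum_{n\ge1}C^n(n!)^2\,\gamma^{n/p}\,2^{-(p-1)n(n-1)/(6p)}\le C\gamma^{1/p}.
$$

The series converges because the last factor decays like a Gaussian in $n$. ∎

## Appendix C: Saturation value of the fully connected model

We prove Theorem 1(c). The lower bound is Eq. (9). For the upper bound, take all fields positive and fix $\Lambda$. On the event $G$ of Eq. (11), choose $A=Q_l$ in Eq. (3). This event contributes at most $4\gamma/\Lambda$ to $\mathbb E\|Z_l-\Pi Z_l\|_2^2$.

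Outside $G$, some $m$ has $\Delta=h_l-h_m$ with $|\Delta|\le\Lambda g$. Define

$$
\zeta=\tfrac12(Z_l-Z_m),\qquad\xi=\tfrac12(X_lX_m+Y_lY_m),\qquad\Omega^2=\Delta^2+g^2 .
$$

The partial fractions of Appendix A give

$$
Q_l+Q_m=Z_l+Z_m+\mathcal E_+,\qquad Q_l-Q_m=2\zeta+\frac g\Delta(2\xi+Z_lZ_m)+\mathcal E_- .
$$

The remainders $\mathcal E_\pm$ consist of the couplings to third spins and a term of size $O(g/(h_l+h_m))$. Equation (11), applied with the partner omitted, shows that the third-spin terms have squared norm above any $x>0$ with probability $O(\gamma+\gamma/x)$. Also $g/W\le\gamma$. Given $|\Delta|\le\Lambda g$, it follows that $\|\mathcal E_\pm\|_2\to0$ in probability as $\gamma\to0$, uniformly in $N$.

Consider the conserved operator

$$
A=\frac{Q_l+Q_m}2+\frac\Delta{2\Omega^2}\Big[\Delta(Q_l-Q_m)-g\big(|Q_l+Q_m|-1\big)\Big].
$$

We use the identity $|Z_l+Z_m|-1=Z_lZ_m$ and the inequality $\||A_1|-|A_2|\|_2\le\|A_1-A_2\|_2$ for Hermitian operators. They give

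$$
Z_l-A=\frac{g\,(g\zeta-\Delta\xi)}{\Omega^2}+O\big(\|\mathcal E_+\|_2+\|\mathcal E_-\|_2\big).
$$

The leading term has squared norm $g^2/(2\Omega^2)$. The density of $\Delta$ is at most $1/W$, and $\|Z_l-\Pi Z_l\|_2\le1$ always holds. Summing over $m$, we obtain

$$
\mathbb E\|Z_l-\Pi Z_l\|_2^2\le\frac{4\gamma}\Lambda+\frac{N-1}W\int\frac{g^2\,d\Delta}{2(\Delta^2+g^2)}+o(\gamma).
$$

The middle term equals $\frac\pi2\gamma(N-1)/N$. Letting $\gamma\to0$ and then $\Lambda\to\infty$ in Eq. (3) proves Eq. (6). ∎

## References

[1] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[2] *A proof of many-body localization from the limited level attraction assumption*, arXiv:2612.37679; *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.

[3] C. Yin, R. Nandkishore, and A. Lucas, *Eigenstate localization in a many-body quantum system*, arXiv:2405.12279.

[4] W. De Roeck and A. Hannani, *Many-body localization and Poisson statistics in the Quantum Sun model*, arXiv:2506.13511.

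[5] P. Hauke and M. Heyl, *Many-body localization and quantum ergodicity in disordered long-range Ising models*, arXiv:1410.1491.

[6] L. B. Ioffe and M. Mézard, Phys. Rev. Lett. **105**, 037001 (2010).

[7] A. O. Maksymov and A. L. Burin, *Many-body localization in spin chains with the long-range transverse interactions: scaling of critical disorder with the system size*, arXiv:1905.02286.

[8] F. Buccheri, A. De Luca, and A. Scardicchio, *On the structure of typical states of a disordered Richardson model and many-body localization*, arXiv:1103.3431.

[9] S. K. Pal and L. F. Santos, *Fragmented eigenstate thermalization versus robust integrability in long-range models*, arXiv:2508.00077.

[10] P. Mazur, Physica **43**, 533 (1969).

[11] G. S. Uhrig *et al.*, *Conservation laws protect dynamic spin correlations from decay: Limited role of integrability in the central spin model*, arXiv:1402.1277.

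[12] T. Skrypnyk, Nucl. Phys. B **856**, 552 (2012); I. Lukyanenko, P. S. Isaac, and J. Links, J. Phys. A **49**, 084001 (2016).

[13] P. W. Claeys, C. Dimo, S. De Baerdemacker, and A. Faribault, *Integrable spin-1/2 Richardson-Gaudin XYZ models in an arbitrary magnetic field*, arXiv:1810.06059.

[14] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); T. Tao and C. Thiele, *Nonlinear Fourier analysis*, arXiv:1201.5129.

[15] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1952).

[16] J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] J. Lampart and J. Schmidt, Commun. Math. Phys. **367**, 629 (2019).

[18] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[19] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).
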